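# Spin deflection of an expanding Bose-Einstein condensate in a synthetic magnetic field: arbitrary traps, long times, and vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deflection of the spin density of a spin-orbit-coupled condensate released in a synthetic magnetic field. The angle has been known analytically only to first order in the detuning gradient, for one trap anisotropy, and without vortices. Using exact moment equations of the lower-band Gross-Pitaevskii equation, we derive a formula for any trap anisotropy and any number of vortices. It contains all orders in the product of the gradient and the expansion time, and its error bound is independent of the interaction strength. The formula approaches a universal law, for which we also prove an explicit bound valid for every initial state and gradient. Vortices delay and lower the peak of the deflection, and the spin separation along the spin-orbit direction reverses at a calculable time. We also obtain the third-order correction to the peak angle and the rotation angle of the vortices.

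## I. Introduction

Time-of-flight expansion turns the flow inside a trapped quantum gas into a shape that can be imaged. Scaling solutions explain the inversion of the aspect ratio of a Bose-Einstein condensate (BEC) [1], the rotation of a released superfluid [2], and the slow expansion caused by spin-orbit (SO) coupling [3].

A detuning gradient $\eta$ applied to an SO-coupled BEC produces a synthetic magnetic field [4,5] and a flow with diffused vorticity [6]. Wang, Liang, Li, Li, and Qu [7] found that the spin density of such a condensate is deflected after release by an angle $\theta$ given by

$$\cot\theta=w\Big(1-\frac\kappa2\Big)\Big(t+\frac1{\omega_0^2t}\Big).\tag{1}$$

Here $w=\eta/\hbar$, and $\kappa=\Omega_c/\Omega<1$ is the ratio of the critical to the applied Raman coupling. Equation (1) is first order in $\eta$. It assumes a vortex-free cloud and the resonant trap $\sqrt{1-\kappa}\,\omega_x=\omega_y\equiv\omega_0$. States with vortices were treated numerically. Chen, Wang, and Li [8] recently based a gradiometer on the peak of Eq. (1). They needed an empirical correction at large gradients and found that vortices limit the operating range.

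In this work, we extend the theory to any trap, to long times, and to states with vortices. The main result is Eq. (15), which for the resonant trap reads

$$\cot\theta\simeq wt-\sqrt\kappa\,\tanh\frac{\sqrt\kappa\,wt}{2}+\frac{w\,[1-(1-f)\kappa/2]}{\omega_0^2t},\tag{2}$$

where $f$ is the fraction of the synthetic vorticity cancelled by vortices. Equation (1) is the limit $f=0$, $wt\ll1$. At $\Omega=6E_r$, the long-time slope in Eq. (2) is 50% larger than in Eq. (1).

Our tools have a long history. They are affine gas flows [9], tensor virial equations [10], pseudoconformal and modulated-energy estimates [11], and two-dimensional scale invariance [12]. Stationary affine flows in a synthetic field were found in Ref. [13]. Here we control the error of the affine description throughout the expansion and solve for the spin deflection.

## II. Hydrodynamic theory

We use the two-dimensional model of Ref. [7], with a spin-independent repulsion $g$ and $\hbar=m=1$. Up to a constant, the single-particle Hamiltonian is

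$$H_{sp}=\tfrac12p^2-k_r\Pi\sigma_z-\tfrac12\Omega\sigma_x+V_{trap},\qquad \Pi=p_x+wy,$$

with $\Omega_c=4E_r=2k_r^2$. As in Ref. [7], we assume that the spin density $s_z$ is much smaller than the density $n$. The spin then follows the lower band, whose energy $-(\Omega^2/4+k_r^2\Pi^2)^{1/2}$ can be expanded to second order in $\Pi$. This gives the Gross-Pitaevskii (GP) equation

$$i\partial_t\psi=\big[\tfrac12(p^2-\kappa\Pi^2)+V_{trap}+g|\psi|^2\big]\psi,\qquad s_z=\frac{\kappa}{k_r}\,\mathrm{Re}(\psi^*\Pi\psi).\tag{3}$$

All error bounds below refer to solutions of Eq. (3) with finite energy and finite second moments.

We take $w>0$ and define

$$\beta=\sqrt{1-\kappa},\qquad\Gamma=\sqrt\kappa\,w,\qquad\nu=\Gamma/\beta,\qquad\omega_c=2\omega_L=\sqrt\kappa\,\nu .$$

In the coordinates $\mathbf r=(x/\beta,y)$, the trap frequencies are $\omega_1=\beta\omega_x$ and $\omega_2=\omega_y$, and

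$$\tfrac12(p^2-\kappa\Pi^2)=\tfrac12\hat{\mathbf v}^2-\tfrac12\nu^2y^2,\qquad \hat{\mathbf v}=(p_1-\omega_cy,\;p_2),\qquad\Pi=\frac{\beta\hat v_1+wy}{\beta^2}.$$

The antitrapping term $-\nu^2y^2/2$ is of order $\eta^2$ and is omitted in Ref. [7]. It cannot be omitted at long times, because $\nu>\omega_c$.

Normalize $n=|\psi|^2$ to one in the $\mathbf r$ plane. The interaction energy per particle is then $E_{int}=(G/2)\int n^2$, with $G=gN/\beta$. We introduce the matrices

$$\Sigma=\langle\mathbf r\mathbf r^T\rangle,\qquad L=\mathrm{Re}\langle\hat{\mathbf v}\mathbf r^T\rangle\,\Sigma^{-1},\qquad\Theta=\mathrm{Re}\big\langle(\hat{\mathbf v}-L\mathbf r)(\hat{\mathbf v}-L\mathbf r)^T\big\rangle\ge0 .$$

The field $L\mathbf r$ is the least-squares linear fit to the flow, with weight $n$. The same fit to $s_z/n$ is proportional to $L_{11}x+(w+\beta L_{12})y$. Its zero line defines the clockwise deflection angle,

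$$\cot\theta=\frac{w+\beta L_{12}}{L_{11}}.\tag{4}$$

This agrees with the definition in Ref. [7] when the polarization is linear, and it remains meaningful with vortices.

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, $F=\mathrm{diag}(0,\nu^2)$, and $D=\mathrm{diag}(\omega_1,\omega_2)$. After release, Ehrenfest's theorem gives

$$\dot\Sigma=L\Sigma+\Sigma L^T,\qquad\frac{d}{dt}(L\Sigma)=L\Sigma L^T+\omega_cJL\Sigma+F\Sigma+P,$$

where $P=\Theta+E_{int}\mathbb 1$. In the trap, $F$ is replaced by $F-D^2$. Define $A$ by $\dot A=LA$ and $A(0)=\Sigma(0)^{1/2}$. Then $\Sigma=AA^T$ and

$$\ddot A=\omega_cJ\dot A+FA+PA^{-T}.\tag{5}$$

Conservation of the energy $E=\tfrac12\mathrm{tr}(\dot A\dot A^T-F\Sigma+P)$ implies

$$\tfrac12\,\mathrm{tr}\dot P=-\mathrm{tr}(LP).\tag{6}$$

The Thomas-Fermi (TF) profile with the same second moments is

$$n_\Sigma=n_0\big(1-\tfrac16\mathbf r^T\Sigma^{-1}\mathbf r\big)_+,\qquad n_0=\frac1{3\pi\det A}.$$

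Dropping the positive part shows that $\int nn_\Sigma\ge2n_0/3=\int n_\Sigma^2$. The Cauchy-Schwarz inequality then gives $\int n^2\ge\int n_\Sigma^2$, a case of the moment-entropy inequality [14]. Hence, with $c=G/9\pi$,

$$P=\frac{c}{\det A}\mathbb 1+S,\qquad S\ge0,\qquad\dot{\mathcal E}=-\mathrm{tr}(LS),\qquad\mathcal E\equiv\tfrac12\mathrm{tr}S .\tag{7}$$

Equations (5)–(7) are exact. Quantum pressure, sound, and vortex cores enter the motion of $A$ only through the positive excess stress $S$.

## III. Expansion dynamics in the absence of vortices

For $S=0$, Eq. (5) is closed. The density $n_\Sigma$ and the velocity $L\mathbf r$ then solve the hydrodynamic equations exactly, because $-G\nabla n_\Sigma=c\,\Sigma^{-1}\mathbf r/\det A$ inside the cloud. This holds for every gradient and trap. We write the initial vorticity as

$$L_{21}(0)-L_{12}(0)=(1-f)\,\omega_c .\tag{8}$$

A vortex-free flow has $f=0$, but we keep $f$ for use in Sec. IV. We set $\bar\omega=\sqrt{\omega_1\omega_2}$ and $\epsilon=w/\bar\omega$. Intermediate steps use units in which $\bar\omega=c=1$.

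At late times the interaction is negligible and the cloud resembles the flow from a point source. The solution of Eq. (5) with $P=0$, $B(0)=0$, and $\dot B(0)=\mathbb 1$ is

$$B=\frac1\Gamma\begin{pmatrix}(\xi-\kappa\sinh\xi)/\beta^2&-\sqrt\kappa\,(\cosh\xi-1)/\beta\\ \sqrt\kappa\,(\cosh\xi-1)/\beta&\sinh\xi\end{pmatrix},\qquad\xi=\Gamma t.\tag{9}$$

The cloud is therefore stretched exponentially. Define

$$d=\xi-2\kappa\tanh\frac\xi2,\qquad q=\frac{\xi-2\tanh(\xi/2)}{d}.$$

Then $\beta^2\xi\le d\le\xi$ and $0\le q\le\min(1,\nu^2t^2/12)$. We find $\det B=d\sinh\xi/(\beta\Gamma)^2>0$ and

$$L^*\equiv\dot BB^{-1}=\begin{pmatrix}(1-\kappa q)/t&-\omega_L(1+q)\\ \omega_L(1-q)&\Gamma(\xi\coth\xi-\kappa)/d\end{pmatrix}.\tag{10}$$

Since $1-\kappa q=\beta^2\xi/d$, Eq. (4) gives the point-source angle

$$\cot\theta_*=wt-\sqrt\kappa\,\tanh\frac{\sqrt\kappa\,wt}{2}.\tag{11}$$

At early times we work to first order in $\epsilon$. Equilibrium requires $\Sigma=D^{-2}$ and an antisymmetric $L\Sigma$, so

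$$A(0)=D^{-1},\qquad\dot A(0)=\lambda\omega_LJD,\qquad\lambda=\frac{2(1-f)\,\omega_1\omega_2}{\omega_1^2+\omega_2^2}.\tag{12}$$

In the Larmor frame, $\tilde A=e^{-\omega_LtJ}A$ obeys the field-free equation $\ddot{\tilde A}=\tilde A^{-T}/\det\tilde A$. Its diagonal entries are $b_\mu/\omega_\mu$, where $b_\mu$ are the usual scaling factors [1],

$$\ddot b_\mu=\frac{\omega_\mu^2}{b_\mu b_1b_2},\qquad b_\mu(0)=1,\qquad\dot b_\mu(0)=0 .$$

The combinations $\tilde A_{12}\mp\tilde A_{21}$ decouple. They are multiples of the functions $u_\pm$ defined by

$$\ddot u_\pm=\pm\frac{\omega_1\omega_2}{(b_1b_2)^2}\,u_\pm,\qquad u_\pm(0)=0,\qquad\dot u_\pm(0)=1 .$$

The initial data (12) give $\tilde A_{12}=\omega_Lu/\omega_2$, with

$$u=\tfrac12(1-\lambda)\Big(1+\frac{\omega_2}{\omega_1}\Big)u_++\tfrac12(1+\lambda)\Big(1-\frac{\omega_2}{\omega_1}\Big)u_- .\tag{13}$$

Rotating back, we obtain $L_{11}=h_1$ and $L_{12}=\omega_L(\rho-1)$, where

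$$h_\mu=\frac{\dot b_\mu}{b_\mu},\qquad\rho=t\,(h_1-h_2)+\frac{\dot u-h_1u}{b_2}.\tag{14}$$

Combining the early and late stages gives our main result,

$$\boxed{\;\cot\theta=\cot\theta_*+w\Big[\Big(1-\frac\kappa2\Big)\Big(\frac1{h_1}-t\Big)+\frac{\kappa\rho}{2h_1}\Big]+O\Big(\epsilon^2\Big[\bar\omega t+\frac1{\bar\omega t}\Big]\Big).\;}\tag{15}$$

We prove the error bound in Sec. IV. For $S=0$ it holds for all $\bar\omega t\ge\epsilon$.

Off resonance the cloud tilts already at first order in $\eta$. A Taylor expansion of Eq. (5) gives, at short times,

$$\frac{\Sigma_{12}}{\sqrt{\Sigma_{11}\Sigma_{22}}}\simeq\tfrac13\lambda\omega_L(\omega_1^2-\omega_2^2)\,t^3 .$$

The untilted ansatz in Eqs. (6)–(10) of Ref. [7] is thus consistent only at resonance. There, $b_\mu=b=\sqrt{1+\omega_0^2t^2}$ and $u=fb\arctan(\omega_0t)/\omega_0$. Hence $\rho=f/b^2$, and Eq. (15) becomes Eq. (2).

For the vortex-free resonant trap, the peak can be found to higher order. Let $A$ act on a complex number $\zeta$ as $z_+\zeta+z_-\bar\zeta$. Equation (5) becomes

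$$\ddot z_\pm=i\omega_c\dot z_\pm+\frac{\nu^2}2(z_\pm-\bar z_\mp)\pm\frac{z_\pm}{(|z_+|^2-|z_-|^2)^2},$$

with an additional term $-z_\pm$ in the trap. We drop terms of order $\epsilon^4$ and put $a=\nu^2/2-\omega_L^2$. The equilibrium is $z_\pm\propto e^{\pm i\omega_Lt}$, with $z_+(0)^{-4}=1-a$ and $z_-(0)=-\nu^2/4$. After release,

$$z_+=z_+(0)\,e^{i\omega_Lt}\big(1+t^2+\tfrac13at^4\big)^{1/2},\qquad\frac{z_-}{z_+}=-\frac{\nu^2}2\,(U_0-2i\omega_LU_1).$$

As functions of $\tau=\arctan t$, the $U_j$ satisfy

$$U_j''+2U_j=\sec^4\tau\,\tan^j\tau,\qquad U_0(0)=U_1'(0)=\tfrac12,\qquad U_0'(0)=U_1(0)=0 .$$

Set $\alpha_+=\dot z_+/z_+$ and $\alpha_-=e^{2i\omega_Lt}\,d(z_-/z_+)/dt$. Then $L_{11}=\mathrm{Re}(\alpha_++\alpha_-)$ and $L_{12}=\mathrm{Im}(\alpha_--\alpha_+)$. The function $\cot\theta$ is odd in $w$, and the $O(\epsilon^2)$ shift of the peak time changes its minimum only at fifth order. Evaluating at $t=1$, we find

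$$\cot\theta_{max}=(2-\kappa)\,\epsilon\left\{1+\frac{\kappa\epsilon^2}{1-\kappa}\left[\frac{I_0}2-\frac14+\frac\kappa8+\frac{\kappa(I_1-I_0)}{2(2-\kappa)}\right]\right\}+O(\epsilon^5).\tag{16}$$

The constants $I_j=U_j'(\pi/4)$ are

$$I_0=\int_0^{\pi/4}\cos\big[\sqrt2(\tfrac\pi4-\tau)\big](\sec^4\tau-1)\,d\tau\approx0.523,$$

$$I_1=\tfrac12\cos\frac{\pi}{\sqrt8}+\int_0^{\pi/4}\cos\big[\sqrt2(\tfrac\pi4-\tau)\big]\sec^4\tau\tan\tau\,d\tau\approx0.929 .$$

At $\Omega=6E_r$ this gives $\cot\theta_{max}\simeq\frac43\epsilon(1+0.39\,\epsilon^2)$.

We next consider the separation of the two spin components. For the resonant trap and $\xi$ of order one, the estimates of Sec. IV give $\Sigma=B[\mathbb 1+O(\epsilon)]B^T$ and $L=L^*+O(\epsilon^2)$. Inserting Eq. (9) into $\langle x(\beta\hat v_1+wy)\rangle$ yields

$$\int x\,s_z\,d\mathbf r\;\propto\;(1-\kappa)\sinh\xi-(\sinh\xi-\xi)\cosh\xi+O(\epsilon).\tag{17}$$

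The linear growth found in Ref. [7] is the limit $\xi\ll1$. The function $\cosh\xi-\xi\coth\xi$ increases from zero to infinity, so the leading term changes sign once, where this function equals $1-\kappa$. At $\Omega=6E_r$, the two components exchange sides along $x$ at $\Gamma t\approx1.15$.

The polarization grows during the expansion, so Eq. (3) eventually ceases to describe the two-component gas. It is therefore useful to test Eq. (11) on classical atoms leaving the origin in the full lower band. For an atom of polarization $\sigma$, put $\chi=\sqrt{1-\sigma^2}$. Hamilton's equations give a constant $p_x$, together with

$$\dot x=p_x-\kappa\chi\Pi,\qquad\ddot\Pi=\Gamma^2\chi\Pi .$$

An atom with $p_x\neq0$ that is unpolarized at time $t$ has $\Pi(0)=p_x$, $\Pi(t)=0$, and $y=-p_x/w$. In between, $\Pi$ keeps the sign of $p_x$. Integrating $\ddot\Pi-\Gamma^2\Pi$ by parts against $\varphi(t')=\cosh[\Gamma(t'-t/2)]/\cosh(\Gamma t/2)$ gives

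$$-\frac xy=wt-\kappa w\int_0^t\chi\frac{\Pi}{p_x}\,dt'=\cot\theta_*+\kappa w\int_0^t\varphi\,(1-\chi)\frac{\Pi}{p_x}\,dt' .$$

In this ballistic model, at any polarization, the unpolarized atoms lie in the wedge $\cot\theta_*\le-x/y<wt$. Near the center, where $\chi\to1$, they lie along the angle $\theta_*$.

## IV. Expansion dynamics in the presence of vortices

We now allow $S\neq0$, and first consider an arbitrary initial state and gradient. Put $Q=\dot A-L^*A$. Equation (10) gives $L^*-L^{*T}=\omega_cJ$, so Eq. (5) becomes

$$\dot Q=-L^{*T}Q+PA^{-T}.\tag{18}$$

The energy measured in the point-source flow is

$$Z=\tfrac12\big\langle|\hat{\mathbf v}-L^*\mathbf r|^2\big\rangle+E_{int}=\tfrac12\mathrm{tr}(QQ^T+P).$$

Equations (6) and (18) give $\dot Z=-\mathrm{tr}[L^*(QQ^T+P)]$.

In Eq. (10) we have $L^*_{22}\ge L^*_{11}$. Moreover, $q\le\min(1,\nu t/\sqrt{12})$, so both $\kappa q/t$ and $\omega_Lq$ are at most $\omega_L$. The symmetric part of $L^*$ is therefore bounded below by $1/t-\omega_c$, and

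$$\dot Z\le-2\,(1/t-\omega_c)\,Z .$$

As $t\to0$, $t^2Z\to r_0^2/2$, where $r_0^2=\mathrm{tr}\Sigma(0)$. Hence $Z\le r_0^2e^{2\omega_ct}/2t^2$. Using $L^*_{11}=\Gamma\beta^2/d\ge\beta^2/t$, we arrive at

$$\left\langle\Big(\frac{k_rd}{\kappa\Gamma}\frac{s_z}{n}-x-y\cot\theta_*\Big)^2\right\rangle^{1/2}\le\frac{r_0\,e^{\omega_ct}}{\beta}.\tag{19}$$

If $\ell(t)$ is the smallest rms width in the $xy$ plane, projection onto linear functions gives

$$|\sin(\theta-\theta_*)|\le\frac{r_0\,e^{\omega_ct}}{\beta\,\ell(t)}.$$

This is the sense in which Eq. (11) is universal. The bound requires no small parameter, no stationarity, and no TF approximation.

We now prove Eq. (15). Fix $\kappa$, $\omega_1/\omega_2$, and two constants $K$ and $T$. Suppose that the initial state is stationary in the trap and that

$$E\le(1+K\epsilon^2)E_{TF},\qquad E_{TF}=2\sqrt{c\,\omega_1\omega_2}.\tag{20}$$

We show that, for small $\epsilon$, Eq. (15) holds on $\epsilon\le\bar\omega t\le T/\epsilon$, with $f$ defined by Eq. (8). All constants depend only on the four fixed quantities. In particular, they do not depend on $gN$ or on the number of vortices.

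Condition (20) covers the ground states of interest. With $\delta=\bar\omega/\mu$, where $\mu$ is the chemical potential, a real TF profile with a smoothed edge has [15]

$$E/E_{TF}=1+O(\epsilon^2)+O(\delta^2\ln\delta^{-1}).$$

Every ground state therefore satisfies Eq. (20) once $\epsilon\gtrsim\delta\sqrt{\ln\delta^{-1}}$. This is below the scale $\epsilon\sim\delta\ln\delta^{-1}$ at which vortices enter.

*Initial data.* In the trap,

$$E=\tfrac12\mathrm{tr}(\dot A\dot A^T)+\tfrac12\mathrm{tr}[(D^2-F)\Sigma]+(\det\Sigma)^{-1/2}+\mathcal E .$$

By the arithmetic-geometric mean inequality, the two middle terms sum to at least $2-O(\epsilon^2)$. Equation (20) then implies that $\Sigma^{\pm1}$ are bounded, $L=O(\epsilon)$, and $\mathcal E=O(\epsilon^2)$. Stationarity of $L\Sigma$ gives

$$D^2\Sigma=(\det\Sigma)^{-1/2}\,\mathbb 1+O(\epsilon^2),$$

so $\Sigma=D^{-2}+O(\epsilon^2)$. Stationarity of $\Sigma$ makes $L\Sigma$ a multiple of $J$. Thus Eq. (12) holds up to $O(\epsilon^2)$, with $f$ bounded.

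*Times $t\le1$.* Let $\tilde A$ be the exact field-free solution with the Larmor-frame data of Sec. III. By Eq. (7), $\mathcal E$ remains $O(\epsilon^2)$ while $L$ is bounded. The matrix $e^{-\omega_LtJ}A$ then obeys the field-free equation up to $O(\epsilon^2)$. By Gronwall's inequality, it agrees with $\tilde A$ to that order, as does its time derivative.

*Times $1\le t\le T/\epsilon$.* Introduce $Y=B^{-1}A$ and $W=B^TQ$. Equation (18) gives the exact system

$$\dot Y=B^{-1}B^{-T}W,\qquad\dot W=\frac{Y^{-T}}{\det B\,\det Y}+B^TSB^{-T}Y^{-T},\tag{21}$$

and $L-L^*=B^{-T}WY^{-1}B^{-1}$. On this interval, Eq. (9) shows that $e^{-\omega_LtJ}B/t$ and its inverse both equal $\mathbb 1+O(\epsilon^2t^2)$. Consequently,

$$B^{-1}B^{-T}=t^{-2}\mathbb 1+O(\epsilon^2),\qquad1/\det B=t^{-2}+O(\epsilon^2).$$

The field-free variables $\tilde Y=\tilde A/t$ and $\tilde W=t\dot{\tilde A}-\tilde A$ satisfy

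$$\dot{\tilde Y}=\frac{\tilde W}{t^2},\qquad\dot{\tilde W}=\frac{\tilde Y^{-T}}{t^2\det\tilde Y}.\tag{22}$$

At $\epsilon=0$, each $\dot b_\mu$ is increasing and bounded by energy conservation. Hence $\tilde Y^{\pm1}$ and $\tilde W$ are bounded on $t\ge1$. In the time variable $-1/t$, Eq. (22) is a regular autonomous system on the compact interval $[-1,0]$. Its solution therefore differs from its first-order expansion in $\epsilon$ by $O(\epsilon^2)$, uniformly in $t$. It also follows that $h_1-1/t=O(t^{-2})$ and $\rho=O(t^{-1})$.

As long as $(Y,W)$ stays in a small fixed neighborhood of the $\epsilon=0$ solution, we have $L-L^*=O(t^{-2})$. Equation (7) then gives

$$\dot{\mathcal E}\le\big(-2/t+2\omega_c+Ct^{-2}\big)\,\mathcal E,$$

so $S=O(\epsilon^2/t^2)$. The right-hand sides of Eqs. (21) and (22) thus differ by $O(\epsilon^2)$, and those of Eq. (22) have the integrable Lipschitz constant $Ct^{-2}$. Gronwall's inequality yields

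$$(Y,W)=(\tilde Y,\tilde W)+O(\epsilon^2t).$$

This error is at most $O(\epsilon)$, so the solution never leaves the neighborhood. With $\tilde L=\dot{\tilde A}\tilde A^{-1}$, we conclude that

$$L=L^*+e^{\omega_LtJ}\big(\tilde L-\mathbb 1/t\big)e^{-\omega_LtJ}+O(\epsilon^2).$$

The same relation holds for $t\le1$, where $L^*=\mathbb 1/t+\omega_LJ+O(\epsilon^2)$. Expanding the rotations to first order costs $O(\epsilon^2)$, because $\tilde L-\mathbb 1/t=O(t^{-2})$. Therefore

$$L_{11}=L^*_{11}+h_1-\frac1t+O(\epsilon^2),\qquad L_{12}=L^*_{12}+\omega_L\rho+O(\epsilon^2).\tag{23}$$

*The angle.* Equations (4) and (23) give

$$\cot\theta-\cot\theta_*=\frac{\tfrac12\kappa w\rho-(h_1-1/t)\cot\theta_*+O(\epsilon^2)}{L^*_{11}+h_1-1/t+O(\epsilon^2)}.$$

For $t\ge\epsilon$, the denominator is at least $\min(t,1/t)/C$. On bounded intervals this follows from $h_1\ge t/C$, and for large $t$ from $L^*_{11}\ge\beta^2/t$. The $O(\epsilon^2)$ remainders thus contribute $O(\epsilon^2[t+1/t])$. Finally, $\cot\theta_*$ and $L_{11}^*$ equal $(1-\kappa/2)wt$ and $1/t$ up to relative errors $O(\epsilon^2t^2)$. Making these replacements on the right-hand side costs $O(\epsilon^3t^2)$, which is $O(\epsilon^2t)$ on our interval. This proves Eq. (15).

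For $S=0$ the upper limit on $t$ can be removed. Equation (9) gives $\det B\ge t\sinh\xi/\Gamma$ and $\|B\|\le C\sinh\xi/\Gamma$. Hence $\|B^{-1}\|\le C/t$ and $\det B\ge t^2$ at all times. By Eq. (21), $(Y,W)$ changes by only $O(\epsilon)$ after $t=1/\epsilon$. There $L-L^*=O(t^{-2})$ and $\cot\theta=\cot\theta_*+O(\epsilon)$, which is within the error in Eq. (15).

Vortices therefore enter the deflection through the single number $f$. For a TF density, integration by parts shows that $L$ is the average of the velocity gradient with weight $n^2$. For thin vortices of unit negative circulation at $(x_j,y_j)$, this gives

$$f\simeq\frac{6\hbar^2}{m\eta R_xR_y}\,\frac{\Omega-\Omega_c}{\Omega_c}\sum_j\Big(1-\frac{x_j^2}{R_x^2}-\frac{y_j^2}{R_y^2}\Big)^2,$$

where $R_x$ and $R_y$ are the initial TF radii. A dense lattice that cancels the mean flow has $f=1$. Minimizing Eq. (2) to leading order in $\epsilon$, we find

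$$\omega_0t_c=\sqrt{1+\frac{\kappa f}{2-\kappa}},\qquad\cot\theta_{max}=\frac{\eta}{\hbar\omega_0}\sqrt{(2-\kappa)(2-\kappa+\kappa f)} .\tag{24}$$

Vortices delay the peak and lower it. At $\Omega=6E_r$ and $f=1$, both $t_c$ and $\cot\theta_{max}$ exceed their vortex-free values by 22%.

The rotation of the vortices can be found exactly for the resonant trap when $-\nu^2y^2/2$ is absent. This is the approximation of Ref. [7], and it can be realized with a weak compensating potential. In the symmetric gauge the Hamiltonian after release is then

$$\tfrac12p^2+\omega_L\hat l_z+\tfrac12\omega_L^2r^2+G|\psi|^2 .$$

For any stationary state $\psi_0$ of the trap, the scaling transformation [12] gives the solution

$$\psi=b^{-1}e^{i\dot br^2/2b-i\mu\tau}\,\psi_0\big(e^{-\gamma J}\mathbf r/b\big),\qquad\dot\tau=b^{-2},\qquad\gamma=\omega_L(t-\tau).$$

Substitution requires $\ddot b+\omega_L^2b=(\omega_0^2+\omega_L^2)/b^3$, so that $b^2=1+(\omega_0/\omega_L)^2\sin^2\omega_Lt$. To first order in $\eta$, a vortex initially on the $x$ axis turns counterclockwise in the laboratory by

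$$\frac\gamma\beta=\frac{\eta}{2\hbar}\,\frac{\Omega_c}{\Omega-\Omega_c}\Big[t-\frac{\arctan\omega_0t}{\omega_0}\Big].\tag{25}$$

This angle is cubic at short times and linear for $t\gg1/\omega_0$. It accounts for the sense of rotation and the linear growth reported in the simulations of Ref. [7].

## V. Conclusion

In summary, we have determined the spin deflection of an expanding SO-coupled condensate for any trap anisotropy and vortex content, to all orders in $\eta t$ and with a proven error bound. The angle approaches the universal law (11), which depends only on $\eta t$ and $\Omega_c/\Omega$. For gradiometry, Eqs. (16) and (24) correct the calibration of the peak, while Eq. (11) offers a readout that does not require knowledge of the trap or the vortex state.

Our bounds concern the lower-band equation (3) and share the small-polarization assumption of Ref. [7]. At large polarization we have treated only the ballistic limit. We have also not bounded the effect of the antitrapping term on individual vortex cores. The delayed peak (24) and the reversal of the spin separation (17) can be tested in two-component simulations and in experiments.
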